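\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\textbf{\underline{Proof}: }}
\newcommand{\EProof}{\hfill$\Box$\medskip}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1:}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{A direct approach to the stochastic Cahn-Hilliard equation\\ with singular nonlinearity and reflection}
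\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{AMS subject classifications. 60H15, 60J65, 37L40.\\
\emph{Key words and phrases}: Cahn-Hilliard equation, reflection measure, singular drift, penalization, invariant measure.}}
\tableofcontents

\section*{R\'esum\'e}
Nous donnons une preuve courte des r\'esultats de Gouden\`ege sur l'\'equation de Cahn-Hilliard stochastique r\'efl\'echie en z\'ero, de non-lin\'earit\'e $-\ln u$ ou $u^{-\alpha}$. Une estimation trajectorielle du terme de p\'enalisation permet de passer \`a la limite sur l'espace de probabilit\'e initial. Le seuil $\alpha=3$, \`a partir duquel la mesure de r\'eflexion est nulle, s'obtient en int\'egrant une fonction d'une variable r\'eelle.

\section*{Abstract}
We give a short proof of Gouden\`ege's theorems on the conservative stochastic Cahn-Hilliard equation reflected at zero, with nonlinearity $-\ln u$ or $u^{-\alpha}$. There is a unique strong solution for every nonnegative initial condition with positive average. It is strong Feller and has an explicit invariant measure, and its reflection measure vanishes exactly in the power case with $\alpha\geq3$. A pathwise bound on the penalization term allows us to pass to the limit on the original probability space. The threshold $\alpha=3$ is obtained by integrating a function of one real variable. Brownian meanders, infinite dimensional integration by parts formulae and Dirichlet forms are not needed.

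\section*{Introduction and main results}
Phase separation under thermal noise is classically described by the Cahn-Hilliard-Cook equation (see \cite{CH} and \cite{Cook}). The physical free energy is singular at the pure phases, and a reflection term may be needed to keep the solution in the admissible range. With one singularity, in one space dimension and with Neumann boundary conditions, the equation reads
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_tX=-\frac12\,\partial_\theta^2\big(\partial_\theta^2X+f(X)+\eta\big)+\partial_\theta\dot W,\qquad t>0,\ \theta\in[0,1],\\[2mm]
X\geq0,\qquad \eta\geq0,\qquad \int X\,d\eta=0.
\end{array}\right.
\end{equation}
Here $\dot W$ is a space-time white noise, $f=+\infty$ on $(-\infty,0]$, and for $u>0$
\[
f(u)=f_{\ln}(u):=-\ln u\qquad\text{or}\qquad f(u)=f_\alpha(u):=u^{-\alpha},\quad\alpha>0.
\]

Second order equations with reflection go back to Nualart and Pardoux \cite{NP}, and singular drifts were added by Zambotti \cite{Z}. These works rely on the comparison principle, which fails at fourth order. Debussche and Zambotti \cite{DZ} solved \eqref{eq:main} for $f=0$. Gouden\`ege \cite{G} then treated $f_{\ln}$ and $f_\alpha$, and showed that $\eta$ vanishes if and only if $f=f_\alpha$ with $\alpha\geq3$. Well-posedness with two singularities is due to Debussche and Gouden\`ege \cite{DG}.

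In \cite{G} and \cite{DG}, a stationary solution is built by compactness on an auxiliary probability space and brought back by pathwise uniqueness. Other initial conditions are reached through the convergence of the semigroups. The criterion for $\eta=0$ in \cite{G} requires a second theory: integration by parts formulae based on Brownian meanders, the Dirichlet form of the process, and the Revuz measures of its additive functionals.

We reprove the main results of \cite{G}, namely Theorems 2.1, 2.2 and 3.4 of the arXiv version, as Theorems \ref{th:stat}, \ref{th:exist} and \ref{th:eta} below. Two arguments account for the simplification.
\begin{itemize}
\item We subtract from the penalized solution an Ornstein-Uhlenbeck process, damped so strongly that it stays below half the average of the solution. An energy identity then bounds the $L^1$ norm of the penalization term, path by path and for every initial condition. Together with tightness, this makes the approximations a Cauchy sequence in probability. All the nonlinearities are treated at once.
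\item The expected mass of $\eta$ is a limit of integrals against explicit Gibbs measures. Along a Gaussian direction which is constant on $[0,1/2]$, the integrand contains an exact derivative. The criterion is thereby reduced to the finiteness of $\int(\B-\min\B)^{1-\alpha}$ for a Brownian motion $\B$.
\end{itemize}
The proof also shows that the approximations converge in probability for every initial condition, that $\eta$ has finite mass up to time $0$, and that in the reflecting cases $\eta\neq0$ almost surely. The integration by parts formula and the Revuz measure, which are tools in \cite{G}, are not recovered.

Several ingredients are borrowed, and we include their proofs. The uniqueness argument, and the use of the time reversal of Lyons and Zheng \cite{LZ} for tightness, come from \cite{DZ}. Bounding a reflection term by testing against an interior point is the method of C\'epa \cite{Ce} in finite dimension. Its closest precedent here is in \cite{DG}, where It\^o's formula is applied to Fej\'er sums of stationary solutions along a convergent subsequence. Damped Ornstein-Uhlenbeck processes are a standard device for random attractors (see \cite{CF}). The coupling of Proposition \ref{pr:coupling} is that of Arnaudon, Thalmaier and Wang \cite{ATW}; Gouden\`ege and Xie \cite{GX} used this method for Cahn-Hilliard equations. Finally, it is already the integrability of a negative power of the path near a zero that decides the threshold in \cite{G}.

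\section{Preliminaries}

\subsection{Notation}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2=L^2(0,1)$, let $\bar h=\int_0^1h$, and let $A$ be the Neumann Laplacian. Its eigenfunctions are $e_0=1$ and $e_i=\sqrt2\cos(i\pi\,\cdot)$, with $Ae_i=-\lambda_ie_i$ and $\lambda_i=(i\pi)^2$. We write
\[
h_i=\langle h,e_i\rangle,\qquad (h,k)_\gamma=\sum_{i\geq1}\lambda_i^\gamma h_ik_i,\qquad |h|_\gamma^2=(h,h)_\gamma .
\]
The space $H$ is the completion of $L^2$ for the norm $(|h|_{-1}^2+\bar h^2)^{1/2}$. The elements of $H$ and $L^2$ with average $c$ form $H_c$ and $L^2_c$. We set $K=\{x\in L^2:x\geq0\}$ and $K_c=K\cap H_c$. If $\bar h=0$, then $|h|_{-1}\leq\|h\|_{L^2}\leq|h|_1$, and $|h|_{-1}$ is the $L^2$ norm of $\theta\mapsto\int_0^\theta h$. The primitive of an element of $K_c$ takes its values in $[0,c]$, so
\begin{equation}\label{eq:diam}
|x-y|_{-1}\leq c\qquad\text{for all }x,y\in K_c .
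\end{equation}
Let $O_{s,t}=[s,t]\times[0,1]$, $O_t=O_{0,t}$ and $\langle v,\zeta\rangle_{O_{s,t}}=\int_{O_{s,t}}v\,d\zeta$. Integrable functions are identified with measures. We say that random measures converge weakly in probability if every subsequence has a further subsequence along which they converge weakly, almost surely.

The noise is a cylindrical Wiener process $W$ on $L^2$, relative to a filtration $(\F_t)$. The processes $\beta_i=\langle W,\sqrt2\sin(i\pi\,\cdot)\rangle$, $i\geq1$, are independent Brownian motions. Initial conditions are $\F_0$-measurable, hence independent of $W$, and we enlarge $\F_0$ when we need new ones.

Let $F$ be the following primitive of $-f$ on $(0,\infty)$: $u\ln u-u+1$ for $f_{\ln}$, $-\ln u$ for $f_1$, and $u^{1-\alpha}/(\alpha-1)$ for $f_\alpha$ with $\alpha\neq1$. We put $F(0)=F(0+)$ and $F=+\infty$ on $(-\infty,0)$. As in \cite{G}, for $n\geq1$ and $u\in\R$,
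\[
f^n(u)=f(u^++1/n),\qquad F^n(u)=F(u^++1/n)+f(1/n)\,u^- .
\]
The function $f^n$ is Lipschitz and nonincreasing, $(F^n)'=-f^n$, and $F^n$ is bounded below on bounded sets, uniformly in $n$. For $v$ continuous on a compact interval $I$, we have in $(-\infty,+\infty]$
\begin{equation}\label{eq:F}
\lim_{n\to\infty}\int_IF^n(v)=\lim_{\rho\downarrow0}\int_IF(v+\rho)=\int_IF(v).
\end{equation}
If $v\geq0$, this is monotone convergence, since $u\mapsto F(u)+f(b)u$ is nonincreasing on $[0,b]$ for every $b>0$. If $v$ takes a negative value, all three terms are infinite, the first because $f(1/n)\to\infty$.

We use Kolmogorov's criterion in the following form (see \cite[Section 1.4]{Ku}). Let $\gamma>0$, and suppose that a family of random fields on $O_T$ satisfies $\|v(0,0)\|_{L^p(\Omega)}\leq C_p$ and $\|v(z)-v(z')\|_{L^p(\Omega)}\leq C_p|z-z'|^\gamma$ for all $p<\infty$. Then the fields have continuous versions, which are tight in $\CC(O_T)$, and each moment of $\|v\|_\infty$ is bounded over the family.

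Constants denoted by $C$ may depend on $f$, $c$, $T$ and the order of a moment, but never on $n$.

\subsection{The linear equation}
All our energy estimates come from one deterministic identity for the equation $\partial_tD=-\frac12A(AD+\sigma)+u$.

\begin{Le}\label{le:energy}
Let $D\in\CC([s,t];H_0)\cap L^2(O_{s,t})$ and $u\in L^1(s,t;H_0)$, and let $\sigma$ be a finite signed measure on $O_{s,t}$. Assume that for all $i\geq1$, as measures on $[s,t]$,
\[
dD_i=-\tfrac12\lambda_i^2D_i\,dr+\tfrac12\lambda_i\int_0^1e_i(\theta)\,\sigma(dr,d\theta)+u_i\,dr .
\]
If $D\in\CC(O_{s,t})$ or $\sigma\in L^2(O_{s,t})$, then
\[
|D(t)|_{-1}^2+\int_s^t|D|_1^2\,dr=|D(s)|_{-1}^2+\langle D,\sigma\rangle_{O_{s,t}}+2\int_s^t(D,u)_{-1}\,dr .
\]
\end{Le}
\Proof Each $D_i$ is continuous with bounded variation. Apply the chain rule to $e^{-\eps\lambda_i}D_i^2/\lambda_i$ and sum over $i$. The term containing $\sigma$ is $\langle e^{\eps A}D,\sigma\rangle_{O_{s,t}}$. As $\eps\to0$, $e^{\eps A}D$ converges to $D$ in $L^2(O_{s,t})$, and uniformly if $D$ is continuous. The other terms converge by monotone or dominated convergence.
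\EProof

For an integer $\kappa\geq0$, we define the damped stochastic convolution
\[
Z_\kappa(t)=\sum_{i\geq1}z_i(t)e_i,\qquad dz_i=-\big(\tfrac12\lambda_i^2+\kappa\big)z_i\,dt+\sqrt{\lambda_i}\,d\beta_i,\qquad z_i(0)=0 .
\]

\begin{Le}\label{le:damped}
Each $Z_\kappa$ is continuous on $O_T$. For every $c>0$, the random variable
\[
\Lambda=\Lambda(c,T):=\min\big\{\kappa\geq1:\ \|Z_\kappa\|_{\CC(O_T)}\leq c/2\big\}
\]
has finite moments of all orders.
\end{Le}
\Proof The explicit covariance of $z_i$ gives
\[
\E z_i(t)^2\leq\frac{\lambda_i}{\lambda_i^2+2\kappa},\qquad \E|z_i(t)-z_i(t')|^2\leq2\min\big(\lambda_i|t-t'|,\lambda_i^{-1}\big).
\]
Moreover $\sum_i\min(\lambda_i\tau,\lambda_i^{-1})\leq C\tau^{1/4}$ for $\tau>0$, and $\sum_i\lambda_i^{-1}|e_i(\theta)-e_i(\theta')|^2=|\theta-\theta'|$. Hence, for $z,z'\in O_T$, the variance of $Z_\kappa(z)-Z_\kappa(z')$ is at most $C|z-z'|^{1/4}$, uniformly in $\kappa$. This gives continuity. For $\kappa\geq1$ the variance is also at most $C\kappa^{-1/4}$, and so at most $C\kappa^{-1/8}|z-z'|^{1/8}$. Kolmogorov's criterion applies to the Gaussian fields $\kappa^{1/16}Z_\kappa$. Therefore
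\[
\PP(\Lambda>\kappa)\leq\PP\big(\|Z_\kappa\|_{\CC(O_T)}>c/2\big)\leq C\kappa^{-p/16}\qquad\text{for every }p<\infty .
\]
\EProof

Let $\B$ be a Brownian motion on $[0,1]$, and let $\mu_c$ be the law of $Y=\B-\bar\B+c$. The coordinates $Y_i$, $i\geq1$, are independent with laws $\mathcal N(0,1/\lambda_i)$. In particular $\mu_c$ is invariant under the reflection $\theta\mapsto1-\theta$. Like Wiener measure, it has full support: it charges every uniform ball centered at a continuous function with average $c$.

\subsection{Lipschitz approximation}
For $x\in L^2$, let $X^n=X^n(\cdot,x)\in\CC([0,T];L^2)$ be the solution of
\begin{equation}\label{eq:mild}
X^n(t)=e^{-tA^2/2}x+Z_0(t)-\frac12\int_0^tAe^{-(t-s)A^2/2}f^n(X^n(s))\,ds .
\end{equation}
Since $\|Ae^{-tA^2/2}\|_{L^2\to L^2}\leq t^{-1/2}$, the right-hand side is a strict contraction for the norm $\sup_te^{-\gamma t}\|\cdot\|_{L^2}$ when $\gamma$ is large. Thus $X^n$ is well defined path by path, and it is an adapted Markov process. Its average is constant, and
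\begin{equation}\label{eq:coord}
dX^n_i=-\tfrac12\lambda_i^2X^n_i\,dt+\tfrac12\lambda_i\langle f^n(X^n),e_i\rangle\,dt+\sqrt{\lambda_i}\,d\beta_i,\qquad i\geq1 .
\end{equation}
As $f^n$ is nonincreasing, Lemma \ref{le:energy} shows that \eqref{eq:coord} has only one solution with constant average and given initial value in $\CC([0,T];H)\cap L^2(O_T)$, and that
\begin{equation}\label{eq:contr}
|X^n(t,x)-X^n(t,y)|_{-1}\leq|x-y|_{-1},\qquad x,y\in L^2_c,\quad t\geq0 .
\end{equation}
The next estimate is the basis of the construction.

\begin{Prop}\label{pr:mass}
Almost surely, for all $c>0$, $x\in L^2_c$ and $n\geq1$,
\[
\int_{O_T}|f^n(X^n(t,x))|\,dt\,d\theta\leq C\big(|x|_{-1}^2+\Lambda(c,T)^2\big).
\]
\end{Prop}
\Proof Let $L=\sup_n\sup_{[c/4,2c]}|f^n|<\infty$. For $v\in\R$ and $w\in[c/2,3c/2]$,
\begin{equation}\label{eq:interior}
f^n(v)(v-w)+\frac c4|f^n(v)|\leq L\Big(|v-w|+\frac c4\Big).
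\end{equation}
This is clear if $|f^n(v)|\leq L$. Otherwise $|v-w|\geq c/4$ and, by monotonicity, $f^n(v)$ has the sign of $w-v$, so the left-hand side is nonpositive.

Fix $\omega$, and set $w=c+Z_\Lambda$ and $D=X^n-w$. The noise cancels in $D$, so Lemma \ref{le:energy} applies with $\sigma=f^n(X^n)$ and $u=\Lambda Z_\Lambda$. By the choice of $\Lambda$, $w$ takes its values in $[c/2,3c/2]$, and $2(D,u)_{-1}\leq c\Lambda|D|_1$. Using \eqref{eq:interior} and $\|D\|_{L^1}\leq|D|_1$, we obtain
\[
\frac c4\int_{O_T}|f^n(X^n)|\leq|x|_{-1}^2+\int_0^T\Big(\frac{Lc}4+(L+c\Lambda)|D|_1-|D|_1^2\Big)dt
\leq|x|_{-1}^2+\frac T4\big(Lc+(L+c\Lambda)^2\big).
\]
\EProof

We now compare different initial conditions.

\begin{Prop}\label{pr:coupling}
Let $x,y\in L^2_c$ and $0<\delta\leq T$, and let $\Phi$ be bounded and Borel on $\CC([\delta,T];H)$. Then
\begin{align}
\big(\E\Phi(X^n(\cdot,y))\big)^2&\leq e^{|x-y|_{-1}^2/\delta}\ \E\Phi^2(X^n(\cdot,x)),\label{eq:harnack}\\
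\big|\E\Phi(X^n(\cdot,y))-\E\Phi(X^n(\cdot,x))\big|&\leq\delta^{-1/2}\|\Phi\|_\infty|x-y|_{-1}.\label{eq:tv}
\end{align}
\end{Prop}
\Proof Write $X=X^n(\cdot,x)$. On $[0,\delta)$, let $\tilde X$ start from $y$ and solve \eqref{eq:mild} with the additional drift $u=-D/(\delta-t)$, where $D=\tilde X-X$. This equation is Lipschitz on compact subintervals. By Lemma \ref{le:energy},
\[
\frac d{dt}|D|_{-1}^2+|D|_1^2\leq-\frac2{\delta-t}|D|_{-1}^2 .
\]
Hence $D\in L^2(O_\delta)$ and $|D(t)|_{-1}\leq(1-t/\delta)|x-y|_{-1}$, so that $|u|_{-1}\leq|x-y|_{-1}/\delta$. Set $\tilde X=X$ and $u=0$ on $[\delta,T]$. Then $\tilde X$ solves \eqref{eq:coord} on $[0,T]$, with $\beta_i$ replaced by $\tilde\beta_i=\beta_i+\int_0^\cdot\lambda_i^{-1/2}u_i\,dt$. By Girsanov's theorem, the $\tilde\beta_i$ are independent Brownian motions under $R\cdot\PP$, where
\[
R=\exp\Big(-\sum_{i\geq1}\int_0^\delta\lambda_i^{-1/2}u_i\,d\beta_i-\frac12\int_0^\delta|u|_{-1}^2dt\Big),\qquad \E R^2\leq e^{|x-y|_{-1}^2/\delta}.
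\]
Thus $\E\Phi(X^n(\cdot,y))=\E[R\,\Phi(X)]$. The Cauchy-Schwarz inequality gives \eqref{eq:harnack}, and bounds the left-hand side of \eqref{eq:tv} by $\|\Phi\|_\infty(e^{|x-y|_{-1}^2/\delta}-1)^{1/2}$. To get \eqref{eq:tv}, cut the segment $[x,y]$ into $N$ equal parts, add the bounds and let $N\to\infty$.
\EProof

Finally, we define the Gibbs measures
\[
\nu^n_c(dx)=\frac1{N^n_c}e^{-U^n(x)}\mu_c(dx),\qquad U^n(x)=\int_0^1F^n(x(\theta))\,d\theta ,
\]
where $N_c^n$ is the normalizing constant. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
U^n(x)\geq F^n(c)\geq-C\qquad\text{for all }x\in L^2_c,\ c>0.
\end{equation}

\begin{Le}\label{le:rev}
For $c>0$, the measure $\nu_c^n$ is invariant and reversible for $X^n$.
\end{Le}
\Proof Let $\Pi_N$ be the projection on $e_0,\dots,e_N$, and replace $f^n(\cdot)$ by $\Pi_Nf^n(\Pi_N\,\cdot)$ in \eqref{eq:mild}. The coordinates $1,\dots,N$ then form the gradient diffusion
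\[
dx_i=-\tfrac12\lambda_i\,\partial_i\mathcal V\,dt+\sqrt{\lambda_i}\,d\beta_i,\qquad \mathcal V=\tfrac12\sum_{i\leq N}\lambda_ix_i^2+U^n(\Pi_Nx),
\]
which is reversible for $e^{-\mathcal V}dx$. The other coordinates are independent Ornstein-Uhlenbeck processes, reversible for $\mathcal N(0,1/\lambda_i)$. So the semigroup is symmetric for $e^{-U^n(\Pi_Nx)}\mu_c(dx)$. As $N\to\infty$, the fixed point maps converge pointwise and are uniform contractions, so the solutions converge to $X^n$ in $\CC([0,T];L^2)$. The densities converge boundedly by \eqref{eq:jensen}. Symmetry, tested on bounded continuous functions, passes to the limit.
\EProof

\section{Solutions of the reflected equation}
We use the notion of solution of \cite{G}, with the factors $\frac12$ of \eqref{eq:main} written out.

\begin{Def}\label{def}
Let $\xi$ be an $\F_0$-measurable variable in $K$ with $\bar\xi>0$. An adapted process $X$ and a random measure $\eta$ solve \eqref{eq:main} on $[0,T]$ with initial condition $\xi$ if, almost surely:
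\begin{enumerate}
\item[(a)] $X\in\CC([0,T];H)\cap\CC((0,T]\times[0,1];\R^+)$, $X(0)=\xi$ and $f(X)\in L^1(O_T)$;
\item[(b)] $\eta$ is a positive measure on $(0,T]\times[0,1]$, finite on each $O_{\delta,T}$ with $\delta>0$, and $\int X\,d\eta=0$;
\item[(c)] for all $h\in D(A^2)$ and $0<s\leq t\leq T$,
\begin{equation}\label{eq:weak}
\langle X(t)-X(s),h\rangle=-\frac12\int_s^t\langle X,A^2h\rangle\,dr-\frac12\big\langle Ah,f(X)+\eta\big\rangle_{O_{s,t}}-\int_s^t\langle h',dW\rangle .
\end{equation}
\end{enumerate}
The solution is strong if it is adapted to the completed filtration generated by $\xi$ and $W$.
\end{Def}
By density, it is enough to check \eqref{eq:weak} for $h=e_i$, $i\geq0$. The case $h=e_0$ says that the average of $X$ is constant.

\subsection{Pathwise uniqueness}
\begin{Le}\label{le:ident}
Let $s\leq t$, and let $v\in\CC(O_{s,t})$ have average $c>0$ at each time. Let $\eta^1$ and $\eta^2$ be finite measures carried by $\{v=0\}$. If $\langle e_i,\eta^1-\eta^2\rangle_{O_{r,r'}}=0$ for all $i\geq1$ and $s\leq r\leq r'\leq t$, then $\eta^1=\eta^2$.
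\end{Le}
\Proof By density, $\eta^1-\eta^2$ annihilates the continuous functions whose average is zero at each time. For $k\in\CC(O_{s,t})$, the function $k-\bar kv/c$ is of this type, and it equals $k$ on $\{v=0\}$.
\EProof

Taking $s=t$ and $\eta^2=0$, we see from \eqref{eq:weak} that a reflection measure does not charge the sets $\{t\}\times[0,1]$.

\begin{Prop}\label{pr:uniq}
Two solutions $(X^1,\eta^1)$ and $(X^2,\eta^2)$ with the same noise and the same initial condition coincide.
\end{Prop}
\Proof Apply Lemma \ref{le:energy} on $[\delta,t]$ with $D=X^1-X^2$, $\sigma=f(X^1)-f(X^2)+\eta^1-\eta^2$ and $u=0$. By the monotonicity of $f$ and the contact condition,
\[
|D(t)|_{-1}^2-|D(\delta)|_{-1}^2\leq-\langle X^1,\eta^2\rangle_{O_{\delta,t}}-\langle X^2,\eta^1\rangle_{O_{\delta,t}}\leq0 .
\]
Letting $\delta\to0$ gives $X^1=X^2$. Then \eqref{eq:weak} and Lemma \ref{le:ident} give $\eta^1=\eta^2$.
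\EProof

\subsection{Limit of the invariant measures}
Let $U(x)=\int_0^1F(x(\theta))\,d\theta$, which is infinite outside $K$. For $c>0$ we set
\[
\nu_c(dx)=\frac1{N_c}e^{-U(x)}\mu_c(dx),\qquad N_c=\int e^{-U}d\mu_c .
\]

\begin{Prop}\label{pr:gibbs}
We have $N_c^n\to N_c\in(0,\infty)$, $\nu^n_c\leq C\mu_c$, and $\nu_c^n\to\nu_c$ in total variation. Every ball of $H$ centered at a point of $K_c$ has positive $\nu_c$-measure.
\end{Prop}
\Proof By \eqref{eq:F} and \eqref{eq:jensen}, $e^{-U^n}\to e^{-U}$ boundedly, $\mu_c$-almost everywhere. Every $x\in K_c$ is a limit in $L^2$ of strictly positive continuous functions with average $c$, for instance $(1-\eps)e^{\eps A}x+\eps c$. A small uniform ball around such a function has positive $\mu_c$-measure, and $U$ is bounded on it. This proves $N_c>0$ and the last assertion, and the others follow.
\EProof

\subsection{Stationary solutions}
Fix $c>0$. By Proposition \ref{pr:gibbs} and maximal coupling, we can choose initial conditions $\hat\xi$ with law $\nu_c$ and $\hat\xi^n$ with law $\nu^n_c$ such that $\PP(\hat\xi^n\neq\hat\xi)\to0$. The process $\hat X^n=X^n(\cdot,\hat\xi^n)$ is stationary.

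\begin{Th}\label{th:stat}
For every $T>0$, both $\hat X^n$ and $X^n(\cdot,\hat\xi)$ converge in probability in $\CC(O_T)$ to a process $\hat X$ with $f(\hat X)\in L^1(O_T)$. The measures $f^n(\hat X^n)-f(\hat X)$ converge weakly in probability on $O_T$ to a measure $\hat\eta$. The pair $(\hat X,\hat\eta)$ is a stationary strong solution of \eqref{eq:main} with initial condition $\hat\xi$.
\end{Th}

\begin{Rem}
In \cite{G} the stationary processes are specified only in law, and their convergence is stated as almost sure. That form follows from Theorem \ref{th:stat} by Skorokhod's representation.
\end{Rem}

The proof uses two lemmas.

\begin{Le}\label{le:tight}
The processes $\hat X^n$ have paths in $\CC(O_T)$ and are tight in this space.
\end{Le}
\Proof Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Since $\nu_c^n\leq C\mu_c$,
\begin{equation}\label{eq:space}
\|\hat X^n(t,\theta)\|_p\leq C,\qquad\|\hat X^n(t,\theta)-\hat X^n(t,\theta')\|_p\leq C|\theta-\theta'|^{1/2}.
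\end{equation}
For $h\in\CC_c^\infty(0,1)$, the variable
\[
\langle\hat X^n(t)-\hat X^n(s),h\rangle+\frac12\int_s^t\big(\langle\hat X^n,A^2h\rangle+\langle f^n(\hat X^n),Ah\rangle\big)\,dr
\]
has law $\mathcal N(0,(t-s)\|h'\|_{L^2}^2)$. Reversing time on $[s,t]$ preserves the law of $\hat X^n$, by Lemma \ref{le:rev}. It changes the sign of the first term and leaves the integral unchanged. So $2\langle\hat X^n(t)-\hat X^n(s),h\rangle$ is the difference of two variables with this Gaussian law, and
\[
\|\langle\hat X^n(t)-\hat X^n(s),h\rangle\|_p\leq C|t-s|^{1/2}\|h'\|_{L^2}.
\]
Given $\theta$ and $r\leq1$, take $h\geq0$ with integral $1$, supported within distance $r$ of $\theta$, and with $\|h'\|_{L^2}\leq Cr^{-3/2}$. By \eqref{eq:space},
\[
\|\hat X^n(t,\theta)-\hat X^n(s,\theta)\|_p\leq C\big(r^{1/2}+|t-s|^{1/2}r^{-3/2}\big).
\]
For $|t-s|\leq1$, the choice $r=|t-s|^{1/4}$ gives the bound $C|t-s|^{1/8}$. We conclude by Kolmogorov's criterion.
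\EProof

The second lemma is deterministic.

\begin{Le}\label{le:limit}
Fix $\omega$ and $0\leq\delta<T$. Suppose that, along a subsequence, continuous solutions $X^n$ of \eqref{eq:coord} with average $c>0$ converge uniformly on $O_{\delta,T}$ to $X$, and that $\int_{O_{\delta,T}}|f^n(X^n)|\leq M$. Then $X\geq0$ and $\int_{O_{\delta,T}}|f(X)|\leq M$. Along the same subsequence, $\eta^n=f^n(X^n)-f(X)$ converges weakly on $O_{\delta,T}$ to a positive measure $\eta$. This measure has mass at most $2M$, is carried by $\{X=0\}$, and \eqref{eq:weak} holds for $\delta\leq s\leq t\leq T$.
\end{Le}
\Proof We have $f^n(X^n)\to f(X)$ pointwise in $(-\infty,+\infty]$. Fatou's lemma gives $\int|f(X)|\leq M$, so $X>0$ almost everywhere and $X\geq0$ everywhere. The measures $\eta^n$ have total variation at most $2M$; let $\eta$ be a weak limit point. The functions $f^n(X^n)$ are uniformly bounded below, so $\eta\geq0$ by Fatou's lemma. On the open set $\{X>0\}$ they converge locally uniformly, so $\eta$ vanishes there.

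For $i\geq1$, \eqref{eq:coord} shows that $t\mapsto\langle e_i,\eta^n\rangle_{O_{\delta,t}}$ converges uniformly to the continuous function which \eqref{eq:weak} prescribes for $\langle e_i,\eta\rangle_{O_{\delta,t}}$. Testing against $\varphi(t)e_i(\theta)$ with $\varphi\in\CC^1$ and integrating by parts in $t$, we find that $\eta$ satisfies \eqref{eq:weak}. By Lemma \ref{le:ident}, there is only one limit point.
\EProof

\noindent\textbf{\underline{Proof of Theorem \ref{th:stat}}: }
Write $X^n=X^n(\cdot,\hat\xi)$. Since $\PP(X^n\neq\hat X^n)\to0$, it suffices to prove the convergences for $X^n$. These processes are continuous because $\nu_c\ll\nu_c^n$, and they are tight in $\CC(O_T)$ by Lemma \ref{le:tight}. By Proposition \ref{pr:mass}, $M:=\sup_n\int_{O_T}|f^n(X^n)|$ is almost surely finite.

\Step1 We claim that $\eps_n:=1/n+\sup_{O_T}(X^n)^-$ tends to $0$ in probability. Indeed, the set $\{X^n\leq0\}$ has Lebesgue measure at most $M/f(1/n)$, which tends to $0$. On the other hand, if a function in a given compact subset of $\CC(O_T)$ reaches a given level $-\eps<0$, then by equicontinuity it is negative on a set whose measure is bounded below. The claim follows from tightness.

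\Step2 Put $p^n=(X^n)^++1/n$, so that $f^n(X^n)=f(p^n)$ and $0\leq p^n-X^n\leq\eps_n$. Since $f$ is nonincreasing,
\[
\big(f(p^n)-f(p^m)\big)(X^n-X^m)\leq\big(|f(p^n)|+|f(p^m)|\big)(\eps_n+\eps_m).
\]
Lemma \ref{le:energy} yields
\[
\sup_{t\leq T}|X^n(t)-X^m(t)|_{-1}^2\leq2M(\eps_n+\eps_m).
\]
So $(X^n)$ is Cauchy in probability in $\CC([0,T];H)$. On a compact subset of $\CC(O_T)$, the metrics of $\CC(O_T)$ and $\CC([0,T];H)$ are uniformly equivalent. By tightness, $X^n$ therefore converges in probability in $\CC(O_T)$.

Lemma \ref{le:limit}, applied with $\delta=0$ along almost surely convergent subsequences, gives $\hat\eta$ and shows that $(\hat X,\hat\eta)$ is a solution. It is strong because each $X^n$ is adapted to $\hat\xi$ and $W$. It is stationary because each pair $(\hat X^n,f^n(\hat X^n))$ is.
\EProof

\subsection{Arbitrary initial conditions}
\begin{Th}\label{th:exist}
Let $\xi$ be a random variable in $K$, independent of $W$, with $\bar\xi>0$ almost surely.
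\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has a unique solution $(X(\cdot,\xi),\eta^\xi)$ with initial condition $\xi$, defined for all times. It is strong, and $\eta^\xi((0,T]\times[0,1])<\infty$ almost surely for all $T$.
\item[(b)] For $c>0$, $(X(t,x),\,t\geq0,\,x\in K_c)$ is a Markov process, with a version which is continuous in $(t,x)$ for the norm of $H$. Its semigroup $P^c$ is strong Feller: for $\phi$ bounded and Borel,
\begin{equation}\label{eq:SF}
|P^c_t\phi(x)-P^c_t\phi(y)|\leq t^{-1/2}\|\phi\|_\infty|x-y|_{-1},\qquad x,y\in K_c,\quad t>0 .
\end{equation}
For $t>0$ and $x\in K_c$, the law $P^c_t(x,\cdot)$ is equivalent to $\nu_c$.
\item[(c)] $X^n(\cdot,\xi)\to X(\cdot,\xi)$ in probability in $\CC([0,T];H)$ and in $\CC(O_{\delta,T})$, for all $0<\delta<T$. In particular the finite dimensional distributions converge.
\item[(d)] If $\xi$ has law $\nu_c$, then $(X(\cdot,\xi),\eta^\xi)$ has the law of $(\hat X,\hat\eta)$. In particular $\nu_c$ is invariant.
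\end{enumerate}
\end{Th}
\Proof In the first two steps, $\xi=x\in K_c$ is deterministic.

\Step1 Let $d$ be the metric of $\CC([0,T];H)$, and let $\eps>0$. The event $E=\{|\hat\xi-x|_{-1}<\eps\}$ is independent of $W$, and $\PP(E)>0$ by Proposition \ref{pr:gibbs}. By \eqref{eq:contr},
\[
\PP(E)\,\PP\big(d(X^n(\cdot,x),X^m(\cdot,x))>3\eps\big)\leq\PP\big(d(X^n(\cdot,\hat\xi),X^m(\cdot,\hat\xi))>\eps\big).
\]
The right-hand side tends to $0$ by Theorem \ref{th:stat}. So $X^n(\cdot,x)$ converges in probability in $\CC([0,T];H)$.

\Step2 By \eqref{eq:harnack} and \eqref{eq:diam}, for every Borel set $\Gamma\subset\CC([\delta,T];H)$,
\[
\PP\big(X^n(\cdot,x)\in\Gamma\big)^2\leq e^{c^2/\delta}\,\PP\big(X^n(\cdot,\hat\xi)\in\Gamma\big).
\]
Take for $\Gamma$ the complement of $\CC(O_{\delta,T})$, and then the complement of a compact subset of this space. We find that the processes $X^n(\cdot,x)$ are continuous on $O_{\delta,T}$ and tight in $\CC(O_{\delta,T})$. As in the proof of Theorem \ref{th:stat}, they converge in probability in this space.

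\Step3 For a random $\xi$, the Cauchy property in probability in both spaces follows by conditioning on $\xi$ and dominated convergence. This proves (c). By Proposition \ref{pr:mass}, $M=\sup_n\int_{O_T}|f^n(X^n(\cdot,\xi))|$ is almost surely finite. Lemma \ref{le:limit} gives a reflection measure on each $O_{\delta,T}$, and these measures are consistent by Lemma \ref{le:ident}. The bounds $M$ and $2M$ do not depend on $\delta$, so $f(X)\in L^1(O_T)$ and $\eta^\xi$ is finite on $(0,T]\times[0,1]$. With Proposition \ref{pr:uniq}, we obtain (a). Assertion (d) follows from (c) and Theorem \ref{th:stat}.

\Step4 Given $\F_0$, the solution has the law of the solution started from $x$, taken at $x=\xi$, since this holds for the approximations. By uniqueness, the pair $(X,\eta)$ shifted by a time $s$ is the solution started from $X(s)$ and driven by $W(s+\cdot)-W(s)$. This is the Markov property, for $X$ and $\eta$ together. Inequality \eqref{eq:contr} passes to the limit, and extension from a countable dense subset of $K_c$ gives the continuous version.

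Inequalities \eqref{eq:harnack} and \eqref{eq:tv} with $\delta=T=t$ pass to the limit for bounded continuous functions. They extend to bounded Borel functions by approximation in $L^2(P_t^c(x,\cdot)+P_t^c(y,\cdot))$. The second one is \eqref{eq:SF}. The first one shows that the laws $P^c_t(x,\cdot)$, $x\in K_c$, all have the same null sets. These are also the null sets of $\nu_c=\int P^c_t(y,\cdot)\,\nu_c(dy)$.
\EProof

\section{The reflection measure}
Fix $c>0$. We first decide whether $m:=\E\,\hat\eta(O_1)$ is zero, and then return to arbitrary initial conditions.

\subsection{Brownian motion above its minimum}
Let $J=[0,1/2]$, and let $V=\B-\min_J\B$ on $J$.

\begin{Le}\label{le:BM}
If $f=f_\alpha$ with $\alpha\geq3$, then $\int_JF(V)=+\infty$ almost surely. In all other cases $\int_JF(V)<\infty$ almost surely.
\end{Le}
\Proof Let $\alpha\geq3$, and let $\tau\in J$ be a zero of $V$. By L\'evy's modulus of continuity (see \cite[Chapter I]{RY}), there is a finite random $C$ such that $V(\theta)^2\leq C|\theta-\tau|\ln(1/|\theta-\tau|)$ on $J$. Since $\int_0^{1/4}dr/(r\ln(1/r))=\infty$, we get $\int_JV^{-2}=\infty$. As $V$ is bounded, $\int_JV^{1-\alpha}=\infty$.

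In the other cases, $F(u)\leq C(u^{-p}+u^2)$ for some $p\in(0,2)$. Now $V(\theta)$ is the larger of the two independent variables
\[
\max_{0\leq r\leq\theta}(\B_\theta-\B_r)\qquad\text{and}\qquad\max_{\theta\leq r\leq1/2}(\B_\theta-\B_r).
\]
By the reflection principle, they have the laws of $\sqrt\theta\,|\B_1|$ and $\sqrt{1/2-\theta}\,|\B_1|$. The larger one exceeds their geometric mean, so
\[
\E V(\theta)^{-p}\leq\big(\theta(1/2-\theta)\big)^{-p/4}\big(\E|\B_1|^{-p/2}\big)^2 .
\]
Since $p<2$, the right-hand side is finite and integrable on $J$.
\EProof

\subsection{Expected mass of the reflection measure}
\begin{Prop}\label{pr:m}
We have $m=0$ if $f=f_\alpha$ with $\alpha\geq3$, and $m>0$ otherwise.
\end{Prop}
\Proof For $\eps\in(0,1/3)$, let $\chi_\eps:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,\infty)$. We take $n\geq3$, so that $\chi_\eps f^n\geq0$.

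\Step1 By Theorem \ref{th:stat} and the contact condition,
\[
\int_{O_1}(\chi_\eps f^n)(\hat X^n)\ \longrightarrow\ \int_{O_1}(\chi_\eps f)(\hat X)+\hat\eta(O_1)\qquad\text{in probability}.
\]
By Proposition \ref{pr:mass}, Lemma \ref{le:damped} and the bound $\nu_c^n\leq C\mu_c$, the left-hand side is bounded in $L^2(\Omega)$. So the expectations converge, and the limit is integrable. As $\eps\to0$, the expectation of the first term on the right tends to $0$ by dominated convergence, because $\hat X>0$ almost everywhere. Using stationarity and the symmetry $\theta\mapsto1-\theta$, we get
\begin{equation}\label{eq:m}
m=\frac2{N_c}\,\lim_{\eps\to0}\,\lim_{n\to\infty}\E\Big[e^{-U^n(Y)}\int_J(\chi_\eps f^n)(Y)\,d\theta\Big].
\end{equation}

\Step2 Fix $h\in\CC^1([0,1])$ with $\bar h=0$ and $h=1$ on $J$. The Gaussian variable $S=\|h'\|_{L^2}^{-2}\int_0^1h'\,d\B$ is uncorrelated with $\B-S(h-1)$. Hence it is independent of $y:=Y-Sh$. Let $g$ be the density of $S$, let $J'=[1/2,1]$, and set
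\[
a_n(s)=\exp\Big(-\int_JF^n(y+s)\,d\theta\Big),\qquad b_n(s)=g(s)\exp\Big(-\int_{J'}F^n(y+sh)\,d\theta\Big).
\]
The expectation in \eqref{eq:m} equals $\E I_{n,\eps}$, where
\[
I_{n,\eps}=\int_\R\Big(\int_J(\chi_\eps f^n)(y+s)\,d\theta\Big)a_n(s)\,b_n(s)\,ds .
\]
Without the cut-off, the factor in front of $b_n$ would be an exact derivative:
\begin{equation}\label{eq:der}
a_n'(s)=\Big(\int_Jf^n(y+s)\,d\theta\Big)a_n(s).
\end{equation}
Let $s_0=-\min_Jy$. On $J$, the functions $y$ and $\B$ differ by a constant, so $y+s_0=V$ there.

\Case1 $f=f_\alpha$ with $\alpha\geq3$. Here $f^n\geq0$ and $F^n\geq0$, so $a_n\leq1$ and $b_n\leq\|g\|_\infty$. The cut-off vanishes on $J$ when $s\geq s_0+2\eps$. By \eqref{eq:der},
\[
I_{n,\eps}\leq\|g\|_\infty\,a_n(s_0+2\eps)=\|g\|_\infty\exp\Big(-\int_JF^n(V+2\eps)\Big).
\]
Let $n\to\infty$ and then $\eps\to0$. By \eqref{eq:F} and Lemma \ref{le:BM}, the right-hand side tends boundedly to $0$. Thus $m=0$.

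\Case2 $f=f_{\ln}$, or $f=f_\alpha$ with $\alpha<3$. Consider the event
\[
G=\{y+s_0h>0\text{ on }J'\}.
\]
Since $y+s_0h=Y-(\min_JY)h$, it is defined by an open condition on $Y$ in the uniform norm. The function $\theta\mapsto2c\theta$ satisfies this condition and has average $c$. Hence $\PP(G)>0$.

We work on $G$, and take $\rho\in(0,1)$ so small that $y+sh>0$ on $J'$ whenever $|s-s_0|\leq\rho$. On this interval, $b_n$ converges uniformly to the continuous function $b(s)=g(s)\exp(-\int_{J'}F(y+sh))$, and $a_n\leq C_y$, with $C_y$ independent of $n$ and $\rho$. Moreover $\chi_\eps f^n\geq f^n-f(\eps)$. We restrict the nonnegative integrand of $I_{n,\eps}$ to this interval and use \eqref{eq:der}:
\[
I_{n,\eps}\geq\Big(\min_{|s-s_0|\leq\rho}b_n(s)\Big)\Big(a_n(s_0+\rho)-a_n(s_0-\rho)-2\rho f(\eps)C_y\Big).
\]
By \eqref{eq:F}, $a_n(s_0+\rho)\to\exp(-\int_JF(V+\rho))$, whereas $a_n(s_0-\rho)\to0$ because $V-\rho$ takes negative values. Letting $n\to\infty$ and then $\rho\to0$, we obtain on $G$
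\[
\liminf_{n\to\infty}I_{n,\eps}\geq b(s_0)\exp\Big(-\int_JF(V)\Big).
\]
This bound does not depend on $\eps$, and it is almost surely positive by Lemma \ref{le:BM}. Fatou's lemma and \eqref{eq:m} give $m>0$.
\EProof

\subsection{Vanishing of the reflection measure}
\begin{Th}\label{th:eta}
Let $c>0$ and $x\in K_c$.
\begin{enumerate}
\item[i)] If $f=f_\alpha$ with $\alpha\geq3$, then $\eta^x=0$ almost surely.
\item[ii)] If $f=f_{\ln}$, or $f=f_\alpha$ with $\alpha<3$, then $\PP(\eta^x(O_{s,t})>0)>0$ for all $0<s<t$. Moreover, almost surely, $\eta^x$ is not the zero measure on $(0,\infty)\times[0,1]$.
\end{enumerate}
\end{Th}
\Proof By the Markov property,
\[
\PP\big(\eta^x(O_{s,t})>0\big)=\int\PP\big(\eta^y((0,t-s]\times[0,1])>0\big)\,P^c_s(x,dy).
\]
Since $P_s^c(x,\cdot)$ is equivalent to $\nu_c$, this is positive if and only if $\PP(\hat\eta(O_{t-s})>0)$ is. By stationarity, $\E\,\hat\eta(O_{t-s})=m(t-s)$. Proposition \ref{pr:m} now gives i) and the first part of ii).

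For the second part, let $q(x)=\PP(\eta^x=0)$. The Markov property gives $q\leq P_t^cq$. By \eqref{eq:SF}, \eqref{eq:diam} and invariance, $|P^c_tq-\nu_c(q)|\leq c/\sqrt t$. Hence $q\leq\nu_c(q)$ on $K_c$. The Markov property at time $1$ then yields
\[
\nu_c(q)=\E\big[\mathbf 1_{\{\hat\eta(O_1)=0\}}\,q(\hat X(1))\big]\leq\PP\big(\hat\eta(O_1)=0\big)\,\nu_c(q).
\]
As $m>0$, the last probability is less than $1$. Therefore $\nu_c(q)=0$, and $q=0$ on $K_c$.
\EProof

\end{document}
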